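\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\def\cG{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\let\ep=\varepsilon

\begin{document}

\title[Weighted $\ep$-geodesics]{Weighted $\ep$-geodesics and \\
convexity of the Mabuchi energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Two cohomologous K\"ahler metrics on a compact manifold can always be joined by a \emph{weak geodesic} \cite{XX}, though not always by a smooth one \cite{LV}. X.X.~Chen conjectured in \cite{Chen2} that the Mabuchi functional $\cM$ is convex along weak geodesics. This was proved by Berman and Berndtsson \cite{BB}, and in a different way by Chen, Li and P\u aun \cite{CLP}, who also showed that $\cM$ is continuous up to the endpoints. In this note we give a short proof of both statements.

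The two known proofs keep the geodesic fixed and approximate its fiberwise volume forms. Each needs a positivity theorem for the approximants and a convergence theorem. In \cite{BB} (see also the recent account \cite{BB2}) these are the plurisubharmonic variation of Bergman kernels and their asymptotics for weights with bounded Laplacian. In \cite{CLP} they are the positivity of fiberwise twisted K\"ahler--Einstein metrics and the convergence of a degenerating family of Monge--Amp\`ere equations.

It would be more natural to use the smooth \emph{$\ep$-geodesics} from which the weak geodesic is built, as Chen did when $c_1(X)\leq 0$. This is attempted in \cite[\S 5]{CLP}, the closest earlier work. There a truncated version of $\cM$ is shown to be almost convex along $\ep$-geodesics, and continuity at the endpoints is deduced. Convexity is not, because the fiberwise volume forms are only known to converge weakly. L.~Li \cite{Li} later obtained strong convergence when $\cM$ is affine along the geodesic.

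Our proof rests on two observations. First, if the right-hand side of the $\ep$-geodesic equation is multiplied by a suitable weight, then a pointwise calculation of a few lines shows that $\cM$ itself is uniformly close to a convex function along the solution. Second, convexity is an upper bound at an intermediate time in terms of the values at two endpoints. At the intermediate time lower semicontinuity suffices, and at the endpoints we are free to choose the approximation, so a convolution will do. Thus neither the positivity theorems nor the convergence theorems above are needed, and there is no truncation. Apart from basic pluripotential theory, we quote only the solvability of the non-degenerate Dirichlet problem, which is already the first step in the construction of weak geodesics.

Several ingredients come from earlier work. The calculation is a form of the Chern--Lu inequality \cite{Lu}, and is related to those of \cite{BeBu} and \cite[\S 5.1]{CLP}. A weight of the same shape as ours is used in \cite{BB} to truncate the entropy. Approximation of the endpoints with convergent entropy, followed by semicontinuity, is how Berman, Darvas and Lu \cite{BDL} extend the theorem of \cite{BB} to finite energy geodesics. What appears to be new is to put the weight in the equation, and to use the endpoint argument to prove the theorem itself.

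Sections 2 and 3 contain the definitions and the statement. Almost convexity is proved in Section 4, and we pass to the limit in Section 5.

\section{Geodesics}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\omega_v=\omega+dd^cv$. A \emph{K\"ahler potential} is a smooth function $v$ with $\omega_v>0$. We denote by $\cP$ the set of continuous functions $v$ on $X$ such that $\omega_v$ is semi-positive with bounded coefficients.

We view the annulus as $\Sigma=\{\tau\in\bC: 0\leq {\rm Re}\,\tau\leq 1\}/\sqrt{-1}\,\bZ$, and put $t={\rm Re}\,\tau$. For $I=[a,b]\subset[0,1]$ with $a<b$, let $Y_I$ be the part of $X\times\Sigma$ where $t\in I$. A function $u$ on $Y_I$ is \emph{invariant} if it does not depend on ${\rm Im}\,\tau$; it is then a path $(u_t)_{t\in I}$ of functions on $X$. Forms on $X$ are pulled back to $Y_I$ without change of notation, and we set
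$$\Omega_u:=\omega+dd^cu,\qquad \gamma:=\omega+dd^c(t^2)\qquad\hbox{on } Y_I.$$
The form $\gamma$ is a product K\"ahler metric, and $\Ric_\gamma=\Ric_\omega$.

A \emph{weak geodesic} is a current $\cG=\Omega_\varphi$ on $X\times\Sigma$ such that:
\begin{enumerate}
\item[(a)] $\varphi$ is invariant and continuous up to the boundary;
\item[(b)] $0\leq\cG\leq C\gamma$ for some constant $C$;
\item[(c)] $\cG^{n+1}=0$.
\end{enumerate}
This includes the $\cC^{1,1}$ geodesics between K\"ahler metrics given by \cite{XX}, \cite{Blocki}. We do not require $\varphi_0$ and $\varphi_1$ to be smooth. Continuous plurisubharmonic functions restrict to plurisubharmonic functions on every slice, so (a) and (b) give $\varphi_t\in\cP$ for \emph{every} $t\in[0,1]$.

Functions with bounded $dd^c$ are of class $\cC^1$ in the interior, by elliptic regularity. Wedge products of the associated forms are taken almost everywhere, and they agree with the products of Bedford and Taylor \cite{BT}.

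\medskip

We recall the existence theorem behind the construction of geodesics; see also \cite{XX} and \cite{Blocki}.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{dirichlet}
Let $v_a,v_b$ be K\"ahler potentials, and let $F>0$ be a smooth invariant function on $Y_I$. There is an invariant function $u$, smooth up to the boundary of $Y_I$, such that
$$\Omega_u>0,\qquad \Omega_u^{n+1}=F\gamma^{n+1},\qquad u_a=v_a,\quad u_b=v_b.$$
\end{theorem}

The cited result gives a smooth solution on any compact Hermitian manifold with boundary, provided there is a smooth $\underline u$ with the given boundary values, $\Omega_{\underline u}>0$ and $\Omega_{\underline u}^{n+1}\geq F\gamma^{n+1}$. Here we can take the affine interpolation of $v_a$ and $v_b$ plus $K(t-a)(t-b)$, with $K$ large. The solution is unique by the maximum principle, hence invariant. For constant $F=\ep$ it is called the \emph{$\ep$-geodesic}.

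We also need the following standard form of the comparison principle.

\begin{lemma}\label{comparison}
Let $v,w$ be continuous on $Y_I$, with $\Omega_v$ and $\Omega_w$ semi-positive and bounded. If $\Omega_v^{n+1}<\Omega_w^{n+1}$ almost everywhere, then $w-v$ attains its maximum on $\partial Y_I$.
\end{lemma}

\begin{proof}
Otherwise, for some constant $m$, the function $\chi=\max(w-v-m,0)$ is non-zero and has compact support in the interior. It is Lipschitz, and $T=\sum_{j=0}^n\Omega_v^j\wedge\Omega_w^{n-j}$ is closed, positive and bounded. Integration by parts gives the contradiction
\[
0<\int\chi\,(\Omega_w^{n+1}-\Omega_v^{n+1})=-\int\sqrt{-1}\,\partial\chi\wedge\bar\partial\chi\wedge T\leq 0. \qedhere
\]
\end{proof}

\section{What is to be proved}

Let $S$ be the average scalar curvature of $\omega$. Following \cite{Chen2}, the \emph{Mabuchi functional} of $v\in\cP$ is
$$\cM(v):=\frac{S}{n+1}\,\cE(v)-\cE^{\Ric}(v)+\int_X\log\frac{\omega_v^n}{\omega^n}\,\omega_v^n .$$
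The last term is the \emph{entropy}, with $0\log 0=0$, and the \emph{energy} terms are
$$\cE(v):=\sum_{j=0}^n\int_Xv\,\omega_v^{n-j}\wedge\omega^j,\qquad
\cE^{\Ric}(v):=\sum_{j=0}^{n-1}\int_Xv\,\omega_v^{n-1-j}\wedge\omega^j\wedge\Ric_\omega.$$

\begin{theorem}[\cite{BB}, \cite{CLP}]\label{main}
For every weak geodesic $\cG=\Omega_\varphi$, the function $t\mapsto\cM(\varphi_t)$ is convex and continuous on $[0,1]$.
\end{theorem}

Given $I=[a,b]$, we will construct smooth paths $(u^j_t)_{t\in I}$ of K\"ahler potentials with three properties.
\begin{enumerate}
\item[(i)] $u^j\to\varphi$ uniformly on $Y_I$.
\item[(ii)] $\cM(u^j_a)\to\cM(\varphi_a)$ and $\cM(u^j_b)\to\cM(\varphi_b)$.
\item[(iii)] The graph of $t\mapsto\cM(u_t^j)$ lies below its chord over $I$, up to an error which tends to $0$.
\end{enumerate}
Since $\cM$ is lower semicontinuous, this will give the convexity.

\medskip

We only ever differentiate $\cM$ along smooth paths. Let $u$ be smooth and invariant on $Y_I$, with $\Omega=\Omega_u>0$. Write $\int_X$ for integration along the fibers. It commutes with $dd^c$, so
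\begin{equation}\label{push}
dd^c\int_X g\,T=\int_Xdd^cg\wedge T
\end{equation}
for every smooth function $g$ and smooth closed $(n,n)$-form $T$ on $Y_I$. We apply this to the three terms of $\cM$. Using $dd^cu=\Omega-\omega$ and $\omega^{n+1}=\Ric_\omega\wedge\,\omega^n=0$, the sums telescope and we get the usual formula
\begin{equation}\label{hessian}
dd^c\cM(u_t)=\int_X\Big(\frac{S}{n+1}\,\Omega^{n+1}+\Theta\wedge\Omega^n\Big),\qquad
\Theta:=dd^c\log\frac{\omega_{u_t}^n}{\omega^n}-\Ric_\omega .
\end{equation}
Here $dd^c$ in the definition of $\Theta$ is taken on $Y_I$.

\section{Almost convexity along weighted $\ep$-geodesics}

Fix $A>0$ such that $\Ric_\omega\leq A\omega$, and put $B:=(n+1)(A+|S|)V$.

\begin{theorem}\label{almost}
Let $\ep>0$. Let $\psi$ and $u$ be smooth invariant functions on $Y_I$ such that $\Omega_\psi\geq0$, $\Omega_u>0$ and
\begin{equation}\label{weighted}
\Omega_u^{n+1}=\ep\,e^{-A(\psi-\min\psi)}\,\gamma^{n+1}.
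\end{equation}
Then the function
$$N(t):=\cM(u_t)+A\int_X(\psi_t-u_t)\,\omega_{u_t}^n+B\ep t^2$$
is convex on $I$.
\end{theorem}

For $\psi=0$, equation \eqref{weighted} defines the ordinary $\ep$-geodesic, and the middle term of $N$ has no reason to be small. We will instead take $\psi$ uniformly close to $u$. The proof uses the following pointwise inequality.

\begin{lemma}\label{key}
Let $\Omega=\Omega_u>0$ and $\Theta$ be as in \eqref{hessian}. If $\Xi$ is a semi-positive $(1,1)$-form on $Y_I$ with $\Ric_\Omega\leq\Xi$, then
$$(\Theta+\Xi)\wedge\Omega^n\geq0.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{almost}]
Put $\Omega=\Omega_u$. Applying $-dd^c\log$ to \eqref{weighted} gives
$$\Ric_\Omega=\Ric_\omega+A\,dd^c\psi\leq A\,\Omega_\psi .$$
By Lemma \ref{key}, $(\Theta+A\Omega_\psi)\wedge\Omega^n\geq 0$. Since $dd^c(\psi-u)=\Omega_\psi-\Omega$, formulas \eqref{push} and \eqref{hessian} yield
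$$dd^cN=\int_X(\Theta+A\Omega_\psi)\wedge\Omega^n+\Big(\frac{S}{n+1}-A\Big)\int_X\Omega^{n+1}+B\ep\,dd^c(t^2).$$
The first term is non-negative. So is the sum of the other two, because
$$0\leq\int_X\Omega^{n+1}\leq\ep\int_X\gamma^{n+1}=(n+1)V\ep\,dd^c(t^2).$$
Thus $dd^cN\geq 0$, which means that $N''\geq0$.
\end{proof}

\subsection{The computation}
We now prove Lemma \ref{key}. Near a point $p$, take coordinates $z^1,\dots,z^n$ on $X$ and $z^0=\tau$, and write $\Omega=\sqrt{-1}\sum g_{k\bar l}\,dz^k\wedge d\bar z^l$. Latin indices run from $0$ to $n$, and Greek indices from $1$ to $n$. With $D=\det(g_{k\bar l})$ and $D'=\det(g_{\alpha\bar\beta})$ we have
$$\Ric_\Omega=-dd^c\log D,\qquad \Theta=dd^c\log D'.$$
Apply the Gram--Schmidt process at $p$ to $\partial_1,\dots,\partial_n,\partial_0$, in this order. The resulting linear change of coordinates preserves the span of $\partial_1,\dots,\partial_n$, so it multiplies $D$ and $D'$ by constants. We may therefore assume that $g_{k\bar l}(p)=\delta_{kl}$. Differentiating the two determinants, we find at $p$
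\begin{align*}
\sum_k\partial_k\partial_{\bar k}\log D'&=\sum_{k,\alpha}\partial_k\partial_{\bar k}g_{\alpha\bar\alpha}-\sum_{k,\alpha,\beta}|\partial_kg_{\alpha\bar\beta}|^2,\\
\sum_\alpha\partial_\alpha\partial_{\bar\alpha}\log D&=\sum_{k,\alpha}\partial_\alpha\partial_{\bar\alpha}g_{k\bar k}-\sum_{k,\alpha,l}|\partial_\alpha g_{k\bar l}|^2 .
\end{align*}
As $\Omega$ is K\"ahler, $\partial_k\partial_{\bar k}g_{\alpha\bar\alpha}=\partial_\alpha\partial_{\bar\alpha}g_{k\bar k}$ and $\partial_kg_{\alpha\bar\beta}=\partial_\alpha g_{k\bar\beta}$. When we subtract, only the terms with $l=0$ survive:
$$\tr_\Omega\Theta+\sum_\alpha(\Ric_\Omega)_{\alpha\bar\alpha}=\sum_{k,\alpha}|\partial_\alpha g_{k\bar0}|^2\geq0 .$$
The hypotheses on $\Xi$ give $\sum_\alpha(\Ric_\Omega)_{\alpha\bar\alpha}\leq\sum_\alpha\Xi_{\alpha\bar\alpha}\leq\tr_\Omega\Xi$. Hence $\tr_\Omega(\Theta+\Xi)\geq0$, which is the assertion of the lemma. \qed

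\section{Approximation of $\cG$}

We need three elementary lemmas. The first chooses the endpoints of our paths.

\begin{lemma}\label{smoothing}
Every $v\in\cP$ is a uniform limit of K\"ahler potentials $v^j$ such that $\cM(v^j)\to\cM(v)$.
\end{lemma}

\begin{proof}
Let $(\chi_k)$ be a finite partition of unity subordinate to coordinate charts, and let $\rho_r$ be a standard mollifier. Put $w^r=\sum_k\chi_k\cdot(v*\rho_r)$, where the $k$-th convolution is taken in the $k$-th chart. Since $v$ is $\cC^1$, we have $v*\rho_r\to v$ in $\cC^1$ on the support of $\chi_k$ as $r\to0$. Also $\omega*\rho_r\to\omega$ uniformly there. Leibniz's rule, applied to $w^r-v=\sum_k\chi_k\cdot(v*\rho_r-v)$, therefore gives
$$\omega_{w^r}=\sum_k\chi_k\cdot(\omega_v*\rho_r)+o(1),$$
with an error tending to $0$ uniformly. So the forms $\omega_{w^r}$ are uniformly bounded, converge to $\omega_v$ almost everywhere, and satisfy $\omega_{w^r}\geq-\eta_r\omega$ for some positive numbers $\eta_r\to0$.

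For small $r$ the function $v^r=(1-2\eta_r)w^r$ is a K\"ahler potential, since $\omega_{v^r}=2\eta_r\omega+(1-2\eta_r)\omega_{w^r}\geq\eta_r\omega$. We have $v^r\to v$ uniformly, and $\omega_{v^r}\to\omega_v$ boundedly almost everywhere. As $x\log x$ is continuous on $[0,\infty)$, dominated convergence gives $\cM(v^r)\to\cM(v)$.
\end{proof}

The second lemma is the only estimate we need for the solutions of the Dirichlet problem.

\begin{lemma}\label{close}
Let $0<\delta<1$, and let $u$ be smooth on $Y_I$ with
$$\Omega_u>0,\qquad \Omega_u^{n+1}<(\delta\gamma)^{n+1},\qquad |u-\varphi|\leq\delta\ \hbox{ on }\partial Y_I .$$
Then $|u-\varphi|\leq C_0\delta$ on $Y_I$, where $C_0=3+2\sup|\varphi|$.
\end{lemma}

\begin{proof}
Since $\cG^{n+1}=0<\Omega_u^{n+1}$, Lemma \ref{comparison} gives $u-\varphi\leq\delta$. For the other inequality put $w=(1-\delta)\varphi+\delta t^2$. Then $\Omega_w=(1-\delta)\cG+\delta\gamma\geq\delta\gamma$, so $\Omega_u^{n+1}<\Omega_w^{n+1}$, and $w-u$ attains its maximum on $\partial Y_I$. As $|w-\varphi|\leq(1+\sup|\varphi|)\delta$, we get $\varphi-u\leq C_0\delta$.
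\end{proof}

The third is the well-known semicontinuity of $\cM$, obtained as in \cite{BB} by Legendre duality.

\begin{lemma}\label{lsc}
If $v_j,v\in\cP$ and $v_j\to v$ uniformly, then $\cM(v)\leq\liminf_j\cM(v_j)$.
\end{lemma}

\begin{proof}
Uniform convergence of the potentials implies $\omega_{v_j}^k\to\omega_v^k$ weakly for all $k$ \cite{BT}, and the masses are fixed by cohomology. So the energy terms converge.

Write $\omega_{v_j}^n=h_j\omega^n$ and $\omega_v^n=h\omega^n$. We have $x\log x\geq(y+1)x-e^y$ for all $x\geq0$ and $y\in\bR$. Hence, for every continuous function $g$ on $X$,
$$\liminf_j\int_Xh_j\log h_j\,\omega^n\geq\int_X\big((g+1)h-e^g\big)\,\omega^n .$$
By dominated convergence the inequality extends to bounded measurable $g$. For $g=\log(h+\eta)$ with $\eta>0$, the right-hand side is at least $\int_Xh\log h\,\omega^n-\eta V$. Now let $\eta\to0$.
\end{proof}

\subsection{Convexity}
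Let $0\leq a<b\leq1$, $I=[a,b]$, and $c=(1-s)a+sb$ with $s\in[0,1]$. Lemma \ref{smoothing} provides K\"ahler potentials $v^j_a$, $v^j_b$ and numbers $\delta_j\in(0,1)$ tending to $0$ such that
$$|v^j_t-\varphi_t|\leq\delta_j\quad\hbox{and}\quad\cM(v^j_t)\to\cM(\varphi_t)\qquad\hbox{for }t=a,b.$$
Put $\ep_j=\delta_j^{n+2}$. We apply Theorem \ref{dirichlet} twice, with the same boundary values $v_a^j$, $v_b^j$, to obtain first $\psi^j$ and then $u^j$ with
$$\Omega_{\psi^j}^{n+1}=\ep_j\,\gamma^{n+1},\qquad
\Omega_{u^j}^{n+1}=\ep_j\,e^{-A(\psi^j-\min\psi^j)}\,\gamma^{n+1}.$$
Both right-hand sides are smaller than $(\delta_j\gamma)^{n+1}$. By Lemma \ref{close}, both $\psi^j$ and $u^j$ are within $C_0\delta_j$ of $\varphi$ on $Y_I$.

Consider the convex function $N$ attached to $(\psi^j,u^j)$ by Theorem \ref{almost}. Its middle term vanishes at $a$ and $b$, and is at most $2AVC_0\delta_j$ in absolute value at $c$. The inequality $N(c)\leq(1-s)N(a)+sN(b)$ thus gives
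$$\cM(u^j_c)\leq(1-s)\cM(v^j_a)+s\cM(v_b^j)+2AVC_0\delta_j+B\ep_j .$$
We now have properties (i)--(iii) of Section 3. Letting $j\to\infty$ and applying Lemma \ref{lsc} to $u^j_c\to\varphi_c$, we obtain
$$\cM(\varphi_c)\leq(1-s)\cM(\varphi_a)+s\cM(\varphi_b).$$
So $t\mapsto\cM(\varphi_t)$ is convex on the closed interval $[0,1]$.

\subsection{Continuity at the boundary}
A finite convex function on $[0,1]$ is continuous in the interior and upper semicontinuous at $0$ and $1$. The path $t\mapsto\varphi_t$ is continuous for the uniform norm, so $t\mapsto\cM(\varphi_t)$ is also lower semicontinuous by Lemma \ref{lsc}. This completes the proof of Theorem \ref{main}. \qed

\subsection{Comments}
No bound on the derivatives of $\psi^j$ or $u^j$ that is uniform in $j$ was used. This is why we could work on an arbitrary subinterval, where the boundary metrics may degenerate as $j\to\infty$.

We make no claim that the fiberwise volume forms of the $\ep$-geodesics converge almost everywhere. That question, raised in \cite[\S 5.2]{CLP}, is not settled by our argument, which shows only that convexity does not depend on it.

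\end{document}
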